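\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Sharp non-asymptotic large deviations for Markov-modulated diffusion processes with rapid switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider a diffusion with noise of size $\sqrt\ep$, modulated by a finite chain that jumps at rates of order $1/\ep$. We strengthen the joint large deviations principle for the diffusion and the occupation measure of the chain to upper and lower bounds at fixed $\ep$. If all jump rates are positive, the bounds hold at every spatial resolution $\delta\geqslant C\ep$, with an error of optimal order $1+\ep/\delta^2$ in the logarithm of the probability. For every irreducible chain they hold up to constant factors at resolution $C\sqrt\ep$. The local large deviations principle holds for balls of shrinking radius $\delta_\ep$ if and only if $\delta_\ep\gg\ep$ when all rates are positive, and if and only if $\delta_\ep\gg\ep\log(1/\ep)$ otherwise. The diffusion may be multidimensional and degenerate, and the rates may depend on its position.
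\end{abstract}

\section{Introduction}
We study a pair of processes $(X^\ep,M^\ep)$ on an interval $[0,T]$, where $\ep\in(0,1]$. The background process $X^\ep$ takes values in $\mathbb S=\{1,\dots,d\}$, $d\geqslant2$. It starts in an arbitrary state and jumps from $i$ to $j$ with intensity $q_{ij}(M^\ep_t)/\ep$. The process $M^\ep$ takes values in $\rr^n$ and solves
\[
M^\ep_t=\int_0^tb(X^\ep_s,M^\ep_s)\,\dd s+\sqrt\ep\int_0^t\sigma(X^\ep_s,M^\ep_s)\,\dd B_s,
\]
where $B$ is an $m$-dimensional Brownian motion. The occupation measure of the background process is $\nu^\ep_t(i)=\int_0^t\one_{\{X^\ep_s=i\}}\dd s$. Our object is the pair $Z^\ep=(M^\ep,\nu^\ep)$, and $\rho$ denotes the uniform distance between such pairs.

Huang, Mandjes and Spreij \cite[Theorem 3.1]{HMS} proved a large deviations principle (LDP) for $Z^\ep$, with an explicit rate function $L_T$, when $n=m=1$ and the rates are constant and strictly positive. Its core is the local LDP: $\ep\log\pp(\rho(Z^\ep,z)\leqslant\delta)$ approaches $-L_T(z)$ when first $\ep\to0$ and then $\delta\to0$. Budhiraja, Dupuis and Ganguly \cite{BDG} extended the theorem to any dimension and to state-dependent rates on a fixed irreducible graph. These results do not estimate the error at a given $\ep$, and they do not say how small $\delta$ may be.

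We answer both questions. When all rates are positive, our main result gives
\begin{equation}\label{sets}
C^{-1}\exp\Big(-\frac1\ep\inf_{A^{-\delta}}L_T-\frac{C\ep}{\delta^2}\Big)\leqslant\pp(Z^\ep\in A)\leqslant C\exp\Big(-\frac1\ep\inf_{A^{+\delta}}L_T+\frac{C\ep}{\delta^2}\Big)
\end{equation}
for all Borel sets $A$, all $\ep$ and all $\delta\geqslant C\ep$. Here $A^{+\delta}$ is the union of the closed $\delta$-balls centred in $A$, and $A^{-\delta}$ is the set of centres of closed $\delta$-balls contained in $A$. In each inequality, $C$ depends on $A$ only through an upper bound for the infimum that appears. Neither the error term nor the range of $\delta$ can be improved. At the central limit scale $\delta=C\sqrt\ep$ only a constant factor is lost, and we prove this case for every irreducible graph.

Positivity of all rates is assumed in \cite{HMS}, and by \cite{BDG} it is not needed for the LDP. It turns out to be necessary and sufficient for \eqref{sets} in the whole range. If a single transition is missing, the critical radius in the local LDP moves from $\ep$ to $\ep\log(1/\ep)$.

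For the upper bound we use convex duality to express the least cost of a path near $Z^\ep$ through tilts of bounded variation. All these tilts are dominated by one mixture of stochastic exponentials. Such mixtures go back to Robbins \cite{Rob}; ours is indexed by adaptive dyadic partitions, an idea taken from Birman and Solomjak \cite{BS}. For the lower bound we construct a change of measure under which the distance to the target path, after a small random shift, has a prescribed time-independent density. Its cost is computed with the flux form of the Donsker--Varadhan functional, for which see \cite{BFG}.

We mention some further work. He and Yin \cite{HY} proved an LDP for $M^\ep$ with time-dependent rates. Hamilton--Jacobi methods give LDPs for other switching models \cite{PS,KS,HKX}. These results are asymptotic, and we know of no bounds like \eqref{sets} for rapid switching. For Brownian motion alone the quantity $\ep/\delta^2$ is familiar. It governs shifted small balls \cite{KLL} and the energy of taut strings \cite{LS}, and it underlies the exponent $2/3$ in Strassen's law \cite{Gri,Tal}. In that Gaussian setting the case $\delta=C\sqrt\ep$ of \eqref{sets} follows from the Cameron--Martin formula and Borell's inequality \cite{Bor}. For diffusions without switching, rates in the Laplace principle are studied in \cite{CD} for functions of the endpoint and in \cite{CHK} for path functionals.

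Section 2 contains the assumptions and some classical facts, and Section 3 the results. Section 4 reduces the problem to the process that drives $M^\ep$, and Section 5 studies its rate function. The upper and lower bounds are proved in Sections 6 and 7, and their optimality in Section 8.

\section{Preliminaries}
The following assumptions hold throughout. They are implied by those of \cite{BDG} and by those of \cite{HMS}.
\begin{itemize}
\item[(A.1)] \emph{Regularity}: $b(i,\cdot)$, $\sigma(i,\cdot)$ and $q_{ij}$ are locally Lipschitz.
\item[(A.2)] \emph{Growth}: $(|b(i,x)|+|\sigma(i,x)|)/(1+|x|)$ is bounded.
\item[(A.3)] \emph{Irreducibility}: there is a strongly connected directed graph $\GG$ on $\mathbb S$ such that, for $i\neq j$, $q_{ij}>0$ everywhere if $(i,j)\in\GG$, and $q_{ij}\equiv0$ otherwise.
\end{itemize}
The next assumption is made only where stated.
\begin{itemize}
\item[(A.4)] \emph{Positivity}: $\GG$ is the complete graph.
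\end{itemize}

Let $\mathbb C_T$ be the space of continuous paths $\varphi:[0,T]\to\rr^n$ with $\varphi_0=0$. Let $\mathbb M_T$ be the space of absolutely continuous $\nu:[0,T]\to\rr^d$ with $\nu_0=0$ whose derivative is a.e.\ a probability vector. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for uniform norms, and put $\rho((\varphi,\nu),(\varphi',\nu'))=\|\varphi-\varphi'\|+\|\nu-\nu'\|$. The generator with rates $q_{ij}(x)$ is $Q(x)$, its invariant law is $\mu^*(x)$, and $q_i=\sum_{j\ne i}q_{ij}$. The function $\Psi(s,t)=s\log(s/t)-s+t$ is convex and positively homogeneous, and $\Psi(s,t)\geqslant(\sqrt s-\sqrt t)^2$.

For a probability vector $\mu$ put
\begin{equation}\label{J}
J(x,\mu)=\sup_{\psi\in\rr^d}\sum_{i\neq j}\mu_iq_{ij}(x)\big(1-e^{\psi_j-\psi_i}\big),\qquad\text{so that}\quad0\leqslant J(x,\mu)\leqslant\sum_i\mu_iq_i(x).
\end{equation}
For $V\in\rr^d$, let $\lambda(x,V)$ be the Perron eigenvalue of $Q(x)+\mathrm{diag}(V)$. Let $r(x,V)$ and $l(x,V)$ be its positive right and left eigenvectors, each with sum one. These depend smoothly on the matrix. The Donsker--Varadhan formula \cite{DV} reads
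\begin{equation}\label{DV}
\lambda(x,V)=\max_\mu\,[V\cdot\mu-J(x,\mu)].
\end{equation}
The gradient $\mu(x,V):=\nabla_V\lambda=(l_ir_i/(l\cdot r))_i$ is the invariant law of the generator $\tilde Q$ with rates $\tilde q_{ij}=q_{ij}r_j/r_i$. The Hessian is the asymptotic variance of that chain:
\begin{equation}\label{hess}
\nabla_V^2\lambda(g,g)=2\int_0^\infty\mathrm{Cov}_{\mu(x,V)}(g,e^{t\tilde Q}g)\,\dd t.
\end{equation}

If all $\mu_i>0$, the supremum in \eqref{J} is attained at a $\psi$ that is unique up to constants and continuous in $(x,\mu)$. We call $f_{ij}=\mu_iq_{ij}e^{\psi_j-\psi_i}$ the \emph{optimal flux}. The first-order condition says that $\mathrm{div}_if:=\sum_j(f_{ij}-f_{ji})=0$ for all $i$. Hence
\begin{equation}\label{flux}
J(x,\mu)=\sum_{(i,j)\in\GG}\Psi(f_{ij},\mu_iq_{ij}(x)),\qquad\sum_{(i,j)\in\GG} f_{ij}\leqslant\sum_i\mu_iq_i(x).
\end{equation}
For $V_i=-(Q(x)e^\psi)_i/e^{\psi_i}$ we then have $\mu=\mu(x,V)$, and we normalize $\psi$ so that $e^\psi=r(x,V)$.

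Finally, we recall that relative entropy satisfies, for every event $A$,
\begin{equation}\label{ent}
-\log\pp(A)\leqslant\big(\mathrm{Ent}(\tilde\pp\,|\,\pp)+\log2\big)/\tilde\pp(A).
\end{equation}

\section{Main results}
The rate function is that of \cite{HMS,BDG}. For $z=(\varphi,\nu)\in\mathbb C_T\times\mathbb M_T$ with $\varphi$ absolutely continuous, it is
\[
L_T(z)=\int_0^T\sup_{\xi\in\rr^n}\Big[\xi\cdot\dot\varphi_t-\sum_i\dot\nu_t(i)\Big(\xi\cdot b(i,\varphi_t)+\tfrac12|\sigma(i,\varphi_t)^{\rm T}\xi|^2\Big)\Big]\dd t+\int_0^TJ(\varphi_t,\dot\nu_t)\,\dd t,
\]
and $L_T(z)=\infty$ otherwise. Its only zero is the averaged path $z^*=(\varphi^*,\nu^*)$, for which $\dot\nu^*=\mu^*(\varphi^*)$. Put
\[
L_T^\delta(z)=\inf\{L_T(z'):\rho(z,z')\leqslant\delta\}.
\]
We fix a level $R\geqslant1$. Positive constants $C,c$ depend only on $T$, $R$ and the coefficients, and may change from line to line. We write $\asymp$ for comparability up to such constants.

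\begin{theorem}\label{main}
For all $T>0$ and $R\geqslant1$ there is a constant $C$ such that, for all $\ep\in(0,1]$ and $\delta\geqslant C\sqrt\ep$,
\begin{align}
\ee\exp\Big(\frac{L_T^\delta(Z^\ep)\wedge R}\ep\Big)&\leqslant C\exp\Big(\frac{C\ep}{\delta^2}\Big),\label{U}\\
\pp(\rho(Z^\ep,z)\leqslant\delta)&\geqslant C^{-1}\exp\Big(-\frac{L_T(z)}\ep-\frac{C\ep}{\delta^2}\Big)\quad\text{whenever }L_T(z)\leqslant R.\label{L}
\end{align}
Under {\rm(A.4)}, both bounds hold for all $\delta\geqslant C\ep$.
\end{theorem}

\begin{proof}
Propositions \ref{upper} and \ref{lower} provide $\eta_0$ and $C_*$ for which the bounds hold with balls of radius $C_*\delta'$ and error $C_*\ep/\delta'^2$. They require that $\ep/\eta_0\leqslant\delta'\leqslant\sqrt\ep$, and that either (A.4) holds or $\delta'=\sqrt\ep$. If $\ep\leqslant\eta_0^2$, apply them with $\delta'=\min(\delta/C_*,\sqrt\ep)$. If $\ep>\eta_0^2$, then \eqref{U} is trivial for large $C$, and \eqref{L} follows from \eqref{loc} below because $\delta\geqslant C\eta_0^2$.
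\end{proof}

Markov's inequality now gives \eqref{sets}. The level sets of $L_T$ are compact (see Section 5), so letting $\ep\to0$ and then $\delta\to0$ recovers the LDPs of \cite{HMS,BDG}. The next result shows that Theorem \ref{main} is sharp.

\begin{theorem}\label{sharp}
{\rm(i)} There is $c>0$ such that, for $\ep\leqslant\delta\leqslant c\sqrt\ep$,
\[
\pp\big(L^\delta_T(Z^\ep)<c\ep^2/\delta^2\big)\leqslant\exp(-c\ep/\delta^2).
\]
{\rm(ii)} Suppose that {\rm(A.4)} fails, and let $\gamma>3/4$. There are $z$ with $L_T(z)<\infty$ and $c>0$ such that, for all small $\ep$ and all $\delta\leqslant\ep^\gamma$,
\[
\pp(\rho(Z^\ep,z)\leqslant\delta)\leqslant\exp\Big(-\frac{L_T(z)}\ep-\frac c\delta\log\frac1\ep\Big).
\]
If $\GG$ is a directed cycle with $d\geqslant3$, it suffices that $\gamma>d/(2d-2)$.
\end{theorem}

By (i), the error $\ep/\delta^2$ is attained in every model, both in \eqref{U} and in \eqref{L} with $z=z^*$. By (ii), assumption (A.4) is necessary for the last assertion of Theorem \ref{main}. Long cycles show that, in the class of all irreducible graphs, $\sqrt\ep$ cannot be replaced by $\ep^\gamma$ for any $\gamma>1/2$. For an individual incomplete graph we do not determine the exact errors at all radii below $\sqrt\ep$. We do find the critical radius of the local LDP for every graph.

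\begin{corollary}
Let $\delta_\ep>0$ tend to zero. Consider the statement
\[
\lim_{\ep\to0}\ep\log\pp(\rho(Z^\ep,z)\leqslant\delta_\ep)=-L_T(z)\quad\text{for all }z\in\mathbb C_T\times\mathbb M_T.
\]
If {\rm(A.4)} holds, it is equivalent to $\delta_\ep/\ep\to\infty$. If {\rm(A.4)} fails, it is equivalent to $\delta_\ep/(\ep\log(1/\ep))\to\infty$.
\end{corollary}

\begin{proof}
By the LDP, the upper limit is always at most $-L_T(z)$. The lower limit follows from \eqref{L} in the first case. In the second it follows from \eqref{crude} below, with $\delta=\min(\delta_\ep/C,\sqrt\ep)$. Conversely, if $\delta_\ep\leqslant A\ep$ along a sequence, with $A\geqslant1$, then Theorem \ref{sharp}(i) with $\delta=A\ep$ contradicts the statement at $z^*$. If (A.4) fails, use part (ii) with $\delta=A\ep\log(1/\ep)$ in the same way.
\end{proof}

\begin{corollary}
Assume {\rm(A.4)}. For every bounded Lipschitz function $h$ on $\mathbb C_T\times\mathbb M_T$,
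\[
-\ep\log\ee\, e^{-h(Z^\ep)/\ep}=\inf(h+L_T)+O(\ep^{2/3}).
\]
For $h=\rho(\cdot,z^*)\wedge1$ the error is of exact order $\ep^{2/3}$.
\end{corollary}

\begin{proof}
We may assume $0\leqslant h\leqslant R$. Then $h+L_T^\delta\wedge R\geqslant\inf(h+L_T)-\delta\,\mathrm{Lip}(h)$. Take $\delta=C\ep^{2/3}$ and apply \eqref{U}, and \eqref{L} at a minimizer. For the particular $h$, the infimum is zero, and Theorem \ref{sharp}(i) bounds the expectation by $e^{-\delta/\ep}+e^{-c\ep/\delta^2}$.
\end{proof}

\section{Exponential estimates}
We drop the superscript $\ep$ from $X$, $M$ and $Z$. Let $D=d+dm$, and define the $\rr^D$-valued \emph{driving process}
\[
Y=(\nu^\ep,W^1,\dots,W^d),\qquad W^i_t=\sqrt\ep\int_0^t\one_{\{X_s=i\}}\dd B_s.
\]
For $v=(\mu,w_1,\dots,w_d)\in\rr^D$ put
\[
F(x)v=\sum_i\big(b(i,x)\mu_i+\sigma(i,x)w_i\big),\qquad\ell(x,v)=J(x,\mu)+\sum_i\frac{|w_i|^2}{2\mu_i}.
\]
Here $0/0=0$, and $\ell=\infty$ unless $\mu$ is a probability vector. Then $\dd M=F(M)\dd Y$, the function $\ell(x,\cdot)$ is convex, and $|v|^2\leqslant1+2\ell(x,v)$.

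For an absolutely continuous path $y$ with $y_0=0$, let $\Phi(y)$ solve $\dot\varphi=F(\varphi)\dot y$, $\varphi_0=0$. For a measurable path $x$ put $S(x,y)=\int_0^T\ell(x_t,\dot y_t)\dd t$. Solving a least squares problem in $w$ at each time gives
\begin{equation}\label{contr}
L_T(\varphi,\nu)=\min\{S(\varphi,y):\ y\text{ has first component }\nu,\ \Phi(y)=\varphi\}.
\end{equation}

We first truncate the coefficients. By (A.2) and It\^o's formula, $\log(1+|M|^2)$ has bounded drift, and its martingale part has bracket at most $C\ep$. So, for a large constant $R'$,
\begin{equation}\label{loc}
\pp(\|M\|\geqslant R')\leqslant e^{-R/\ep}\quad\text{for all }\ep\leqslant1.
\end{equation}
By (A.2) and \eqref{contr}, we may also assume that $L_T(\varphi,\nu)\leqslant R$ implies $\|\varphi\|<R'-1$. Compose $b,\sigma,q$ with the projection onto the ball of radius $R'$. This changes neither $L_T\wedge R$ nor the probability of a ball of radius at most one centred in $\{L_T\leqslant R\}$. It changes the left side of \eqref{U} by at most one. \emph{From now on, all coefficients are therefore bounded and Lipschitz, $q_{ij}\geqslant\underline q>0$ on $\GG$, and $q_i\leqslant\bar q$.} In particular, by \eqref{J} and \eqref{DV},
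\begin{equation}\label{lam}
\max_iV_i-\bar q\leqslant\lambda(x,V)\leqslant\max_iV_i.
\end{equation}

Let $\tau_0=0$ and $\tau_{k+1}=\inf\{t>\tau_k:|M_t-M_{\tau_k}|=\ep\}$, and put $\hat M=M_{\tau_k}$ on $[\tau_k,\tau_{k+1})$. Let $N_t$ be the total number of jumps of $X$ and of $\hat M$ up to time $t$. Let $\mathbb Y$ be the set of absolutely continuous paths with $y_0=0$ and $\int_0^T|\dot y|^2\leqslant T+2R$. It contains every $y$ with $S(x,y)\leqslant R$ for some $x$. The next lemma is a quantitative form of Azencott's quasi-continuity \cite{Az}.

\begin{lemma}\label{good}
There is an event $G$ with $\pp(G^c)\leqslant e^{-(R+2)/\ep}$ on which $N_T\leqslant C/\ep$ and
\[
\|M-\Phi(y)\|\leqslant C(\ep+\|Y-y\|)\quad\text{for all }y\in\mathbb Y.
\]
The same holds if $X$ has arbitrary predictable jump rates with sum at most $\bar q/\ep$. Moreover, $\Phi$ is Lipschitz on $\mathbb Y$ for the uniform norms.
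\end{lemma}

\begin{proof}
For small $c$, Doob's inequality gives $\pp(\tau_{k+1}-\tau_k\leqslant c\ep\,|\,\FF_{\tau_k})\leqslant1/2$. Hence $\pp(\tau_k\leqslant T)\leqslant e^{T/\ep}\ee e^{-\tau_k/\ep}\leqslant e^{T/\ep-c'k}$. The number of jumps of $X$ is dominated by a Poisson variable of mean $\bar qT/\ep$. The process $\int(F(M)-F(\hat M))\dd Y$ has drift at most $C\ep$ and bracket at most $C\ep^3$. So, outside an event of the required probability, $N_T\leqslant C/\ep$ and this process is bounded by $C\ep$. With $\varphi=\Phi(y)$,
\[
M-\varphi=\int(F(M)-F(\hat M))\,\dd Y+\int F(\hat M)\,\dd(Y-y)+\int(F(\hat M)-F(\varphi))\dot y\,\dd t.
\]
The variation of $\hat M$ is at most $\ep N_T\leqslant C$. Summation by parts therefore bounds the middle term by $C\|Y-y\|$, and Gronwall's inequality gives the claim. For the last assertion, replace $Y$ by $y'\in\mathbb Y$ and both $M$ and $\hat M$ by $\Phi(y')$.
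\end{proof}

\section{Auxiliary results}
The first lemma lets us exchange an error in the cost for a displacement of the path.

\begin{lemma}\label{repair}
{\rm(i)} Where finite, $\sqrt{\ell(x,v)}$ is Lipschitz in $x$, uniformly in $v$. The eigenvalue $\lambda(x,V)$ is Lipschitz in $x$, uniformly in $V$. With $v^*(x)=(\mu^*(x),0)$, we have $|v-v^*(x)|\leqslant C\sqrt{\ell(x,v)}$.

{\rm(ii)} Let $S(x,y)\leqslant R$ and $\gamma\in[0,1]$. There is a path $y'$ with $S(\Phi(y'),y')\leqslant\gamma^2S(x,y)$ and
\[
\int_0^T|\dot y'-\dot y|\,\dd t+\|\Phi(y')-\Phi(y)\|\leqslant C\big(\|x-\Phi(y)\|+(1-\gamma)\sqrt{S(x,y)}\big).
\]
Its velocity $\dot y'_t$ is a convex combination of $\dot y_t$ and $v^*(\Phi(y')_t)$.
\end{lemma}

\begin{proof}
(i) Let all $\mu_i>0$, and use the maximizer in \eqref{J} at $x$ as a competitor at $x'$. By \eqref{flux},
\[
J(x,\mu)-J(x',\mu)\leqslant C|x-x'|\sum_\GG|\mu_iq_{ij}(x)-f_{ij}|\leqslant C|x-x'|\sqrt{J(x,\mu)}.
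\]
So $\sqrt J$ is uniformly Lipschitz in $x$. This extends to all $\mu$, since a finite, convex, lower semicontinuous function is continuous along segments. The claim for $\sqrt\ell$ follows. As $J$ is bounded, the claim for $\lambda$ follows from \eqref{DV}. Smoothness and \eqref{lam} give $\lambda(x,V)\leqslant\mu^*(x)\cdot V+C|V|^2$. Hence $J(x,\mu)\geqslant c|\mu-\mu^*(x)|^2$, which gives the last claim.

(ii) Put $s_t=\gamma^2\ell(x_t,\dot y_t)$ and
\[
v(t,x')=\dot y_t+\big(1-s_t/\ell(x',\dot y_t)\big)^+\big(v^*(x')-\dot y_t\big),
\]
with $v(t,x')=\dot y_t$ if $\ell(x',\dot y_t)=0$. This function is continuous in $x'$ and bounded by $1+|\dot y_t|$. By convexity, $\ell(x',v(t,x'))\leqslant s_t$. By (i),
\[
|v(t,x')-\dot y_t|\leqslant C\big(\sqrt{\ell(x',\dot y_t)}-\sqrt{s_t}\big)^+\leqslant C\big(|x'-x_t|+(1-\gamma)\sqrt{\ell(x_t,\dot y_t)}\big).
\]
Carath\'eodory's theorem gives a solution of $\dot\varphi'=F(\varphi')v(t,\varphi')$, $\varphi'_0=0$. Take $y'=\int v(t,\varphi'_t)\dd t$ and apply Gronwall's inequality.
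\end{proof}

By (i) and Minkowski's inequality, $\sqrt{S(x,y)}$ is Lipschitz in $x$ for the uniform norm. It is lower semicontinuous in $y$ by convexity. Together with \eqref{contr} and Lemma \ref{good}, this shows that $\{L_T\leqslant R\}$ is compact.

We turn to the dual variables. For $\zeta=(\theta,p_1,\dots,p_d)\in\rr^D$ put $V_i(\zeta)=\theta_i+|p_i|^2/2$. By \eqref{DV}, the Legendre transform of $\ell(x,\cdot)$ is
\[
H(x,\zeta)=\lambda(x,V(\zeta)),\qquad\text{and}\quad\nabla H=(\mu,\mu_1p_1,\dots,\mu_dp_d)\quad\text{with }\mu=\mu(x,V(\zeta)).
\]
Derivatives of $H$ are always taken in $\zeta$. Large tilts are controlled by the weights
\[
\omega_i(\zeta)=\frac1{1+\max_jV_j(\zeta)-V_i(\zeta)},\qquad a(\zeta)=1+\sum_i\omega_i(\zeta)|p_i|.
\]

\begin{lemma}\label{perron}
{\rm(i)} The function $1/a$ is Lipschitz. There is $c_0>0$ such that $a(\zeta+\xi)\asymp a(\zeta)$ and $\omega_i(\zeta+\xi)\asymp\omega_i(\zeta)$ whenever $|\xi|\leqslant c_0/a(\zeta)$.

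{\rm(ii)} Suppose that {\rm(A.4)} holds, or that $\zeta$ lies in a fixed bounded set, on which the constants may then depend. With $V=V(\zeta)$, we have $r_i(x,V)\asymp\omega_i$ and $\mu_i(x,V)\asymp\omega_i^2$, and $\log r_i(x,V)$ is uniformly Lipschitz in $x$. Furthermore,
\[
\nabla_V^2\lambda\leqslant C,\qquad\nabla^2H\leqslant Ca^2,\qquad a^2\leqslant C\big(1+\ell(x,\nabla H)\big).
\]

{\rm(iii)} For all $V$, $\min_ir_i(x,V)\geqslant c(1+|V|)^{-d}$.
\end{lemma}

\begin{proof}
(i) Differentiate along a line at unit speed. Then $|V_i'|\leqslant1+|p_i|\leqslant a/\omega_i$. Since $\omega_j=1$ at a maximizing index, $|(\max_jV_j)'|\leqslant a$ almost everywhere. Thus $|(\log\omega_i)'|\leqslant2a$ and $|a'|\leqslant Ca^2$, and (i) follows.

(iii) Put $\kappa_i=\lambda-V_i+q_i$, so that $\kappa_ir_i=\sum_{j\neq i}q_{ij}r_j$. Then $r_j\leqslant C(1+|V|)r_i$ on every edge $(i,j)$. Follow a shortest path to a state with $r_j\geqslant1/d$.

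(ii) On a bounded set, all claims follow from smoothness and compactness. Assume (A.4). Then $\kappa_ir_i\asymp1-r_i$, so $r_i\asymp1/(1+\kappa_i)\asymp\omega_i$ by \eqref{lam}. In the same way $l_i\asymp\omega_i$. Hence $l\cdot r\asymp1$ and $\mu_i\asymp\omega_i^2$.

Next differentiate along the segment from $Q(x)$ to $Q(x')$, on which these estimates remain valid. We have $|\lambda'|=|l\cdot Q'r|/(l\cdot r)\leqslant C|Q'|$, and $\psi=\log r$ satisfies
\[
\sum_{j\ne i}\tilde q_{ij}(\psi'_j-\psi'_i)=\lambda'-\sum_{j\neq i}q'_{ij}(r_j/r_i-1)=O(|Q'|/r_i).
\]
Choose $k$ with $r_k\geqslant1/d$, so that $\tilde q_{ik}\geqslant c/r_i$ for $i\ne k$. If $i$ maximizes or minimizes $\psi'$, all terms on the left have the same sign, so $|\psi'_i-\psi'_k|\leqslant C|Q'|$. Since $\sum_ir_i\psi'_i=0$, this gives $|\psi'|\leqslant C|x-x'|$.

Finally, $\tilde q_{ij}\geqslant cr_j\geqslant c\mu_j$. So the Dirichlet form of $\tilde Q$ dominates $c\,\mathrm{Var}_\mu$, and \eqref{hess} gives $\nabla_V^2\lambda(g,g)\leqslant C\sum_i\mu_ig_i^2$. The chain rule yields $\nabla^2H\leqslant C\sum_i\mu_i(1+|p_i|^2)$. This sum is comparable to $a^2$ and is at most $1+2\ell(x,\nabla H)$.
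\end{proof}

Step functions $\zeta:[0,T]\to\rr^D$ are taken right-continuous, and continuous at $T$. Let $[\zeta]$ be $|\zeta_T|$ plus the total variation of $\zeta$, so that $\|\zeta\|\leqslant[\zeta]$.

\begin{lemma}\label{dual}
Let $y^0$ be continuous with $y^0_0=0$, let $x$ be measurable, and put
\[
\cA(\zeta)=\int_0^T\zeta_t\cdot\dd y^0_t-\int_0^TH(x_t,\zeta_t)\,\dd t.
\]
Given $K,\beta>0$ and $0<t_1<\dots<t_k=T$, there is a step function $\zeta$ such that the path $y=\int\nabla H(x_t,\zeta_t)\dd t$ satisfies
\[
\cA(\zeta)-\beta[\zeta]=S(x,y)+K\big(\max_j|y^0_{t_j}-y_{t_j}|-\beta\big)^+.
\]
\end{lemma}

\begin{proof}
Maximize $\cA(\zeta)-\beta[\zeta]$ over the compact convex set of functions $\zeta=\sum_j\xi_j\one_{[0,t_j)}$ with $[\zeta]=\sum_j|\xi_j|\leqslant K$. By Legendre duality, $\cA(\zeta)=S(x,y)+\sum_j\xi_j\cdot(y^0-y)_{t_j}$. By the first-order condition, a maximizer also maximizes $\sum_j\big(\xi_j\cdot(y^0-y)_{t_j}-\beta|\xi_j|\big)$ with $y$ held fixed. The value of that maximum is the last term in the statement.
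\end{proof}

In Sections 6 and 7 we put $\eta=\ep/\delta$ and assume that
\begin{equation}\label{range}
\delta\leqslant\sqrt\ep\quad\text{and}\quad\eta\leqslant\eta_0,
\end{equation}
where $\eta_0$ is a sufficiently small constant. Thus $\ep\leqslant\delta\leqslant\sqrt\ep\leqslant\eta$, and $\ep/\delta^2=\eta^2/\ep\geqslant1$.

\section{Upper bound}
In this section $\cA$ is the functional of Lemma \ref{dual} with $y^0=Y$ and $x=\hat M$. We first estimate the contribution $\cA_I$ of an interval $I$ with endpoints $t_0<t_1$. It can be written as
\begin{equation}\label{split}
\cA_I(\zeta)=\sum_i\int_I\Big(p_i\cdot\dd W^i-\tfrac12|p_i|^2\dd\nu^\ep(i)\Big)+\int_I\big(V_{X_t}(\zeta_t)-\lambda(\hat M_t,V(\zeta_t))\big)\dd t.
\end{equation}
Put $n_I=|I|/\ep$. Let $[\zeta]_I$ be $|\zeta_{t_1-}|$ plus the variation of $\zeta$ in $(t_0,t_1)$.

We also need a coarser approximation $\check M$ of $M$. It starts at zero and is reset to the current value of $\hat M$ whenever the two differ by at least $\sqrt\ep$. Its number of jumps $\check N$ satisfies $\check N_T\leqslant\sqrt\ep N_T$. We write $N(I)$ and $\check N(I)$ for increments over $I$.

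\begin{lemma}\label{leaf}
There is $c_1>0$ with the following property. For every $I$ and $\bar\zeta\in\rr^D$ there are positive $\FF_{t_1}$-measurable variables $\Lambda(I,\bar\zeta)$ and $\Lambda'(I,\bar\zeta)$, with conditional means at most $C$ given $\FF_{t_0}$, such that {\rm(i)} and {\rm(ii)} hold simultaneously for all step functions $\zeta$.

{\rm(i)} Assume {\rm(A.4)} or $|\bar\zeta|\leqslant2$. If $n_I\geqslant1$ and $[\zeta-\bar\zeta]_I\sqrt{n_I}\leqslant c_1/a(\bar\zeta)$, or if $n_I<1$ and $[\zeta-\bar\zeta]_I\sqrt{n_I}\leqslant1$, then
\[
\cA_I(\zeta)/\ep\leqslant\log\Lambda(I,\bar\zeta)+C+C\ep N(I).
\]

{\rm(ii)} If $[\zeta-\bar\zeta]_I\sqrt{n_I}\leqslant1$, then
\begin{align*}
\cA_I(\zeta)/\ep\leqslant{}&\log\Lambda'(I,\bar\zeta)+C(1+\check N(I))\log(2+|\bar\zeta|)+C\sqrt\ep\,(N(I)+n_I)\\
&+\frac2\ep\int_I|V(\zeta_t)-V(\bar\zeta)|\,\dd t.
\end{align*}
\end{lemma}

\begin{proof}
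All expectations are conditional on $\FF_{t_0}$. Each variable has the form $\UU_{t_1}\exp(\sup_I|\Gamma|)$, where $\UU$ is a positive supermartingale and $\Gamma$ is continuous and adapted with $\Gamma_{t_0}=0$. We shall check that, for every signed coordinate vector $e$,
\begin{equation}\label{dom}
\UU\exp(2\sqrt D\,e\cdot\Gamma)\text{ is dominated by a supermartingale with initial value at most }C.
\end{equation}
This bounds the mean. Indeed, if $\tau$ is the first time at which $|\Gamma|=s$, optional stopping gives $\ee[\UU_{t_1};\tau\leqslant t_1]\leqslant\ee[\UU_\tau;\tau\leqslant t_1]\leqslant Ce^{-2s}$, and we integrate against $e^s\dd s$.

Write $\bar\zeta=(\bar\theta,\bar p)$ and $V=V(\bar\zeta)$. Let $\mathscr B^{\bar p}$ be the stochastic exponential of $\ep^{-1/2}\int_{t_0}^\cdot\bar p_{X_s}\cdot\dd B_s$.

\emph{Part (i) with $n_I\geqslant1$.} Put $\kappa_t=e^{(t-t_1)/\ep}$ and $u_i(t)=r_i(\hat M_t,V)+\kappa_t$. Between the jumps of $\hat M$, \eqref{lam} and Lemma \ref{perron}(ii) give
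\[
\ep\dot u_i+(Q(\hat M)u)_i+(V_i-\lambda)u_i=\kappa(1+V_i-\lambda)\leqslant\kappa(2+\bar q-1/\omega_i)\leqslant C\kappa\omega_i\leqslant C\kappa u_i.
\]
The rates $q_{ij}(M)$ and $q_{ij}(\hat M)$ differ by a factor of at most $e^{C\ep}$, and a jump of $\hat M$ multiplies $u_i$ by at most $e^{C\ep}$. By It\^o's formula,
\[
\UU^{\bar\zeta}_t=\mathscr B^{\bar p}_t\,u_{X_t}(t)\exp\Big(\frac1\ep\int_{t_0}^t\big(V_{X_s}-\lambda(\hat M_s,V)-C\kappa_s-C\ep\big)\dd s-C\ep(N_t-N_{t_0})\Big)
\]
is therefore a supermartingale, with initial value at most $2$. Since $u_i(t_1)\geqslant1$ and $\int_I\kappa\leqslant\ep$, we have $\cA_I(\bar\zeta)/\ep\leqslant\log\UU^{\bar\zeta}_{t_1}+C+C\ep N(I)$. Take $\UU=\UU^{\bar\zeta}$, $c_1=c_0/(2\sqrt D)$ and
\[
\Gamma_t=\frac{c_1}{\ep\,a(\bar\zeta)\sqrt{n_I}}\Big(Y_t-Y_{t_0}-\int_{t_0}^t\nabla H(\hat M_s,\bar\zeta)\,\dd s\Big).
\]
Convexity of $H$ and summation by parts give $\cA_I(\zeta)\leqslant\cA_I(\bar\zeta)+\ep\sup_I|\Gamma|$, which proves the inequality in (i).

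To check \eqref{dom}, let $\xi=c_0e/(a(\bar\zeta)\sqrt{n_I})$. By Lemma \ref{perron}, the functions $u_i$ belonging to $\bar\zeta$ and to $\bar\zeta+\xi$ are comparable, and
\[
H(x,\bar\zeta+\xi)-H(x,\bar\zeta)-\xi\cdot\nabla H(x,\bar\zeta)\leqslant C/n_I.
\]
Hence $\UU\exp(2\sqrt De\cdot\Gamma)\leqslant C\UU^{\bar\zeta+\xi}$.

\emph{Part (i) with $n_I<1$.} Take $\UU=\mathscr B^{\bar p}$, and let $\Gamma_t$ be the increment over $[t_0,t]$ of $(W^i-\bar p_i\nu^\ep(i))_i/(\ep\sqrt{n_I})$. Then \eqref{dom} holds with $C\mathscr B^{\bar p+\xi}$, where $\xi=2\sqrt De/\sqrt{n_I}$. By convexity and summation by parts, the first term in \eqref{split} is at most $\ep\log\mathscr B^{\bar p}_{t_1}+\ep\sup_I|\Gamma|$. The second is at most $\bar q\ep$, by \eqref{lam}. When the assumption of (i) fails, put $\Lambda=1$.

\emph{Part (ii).} Keep this last $\Gamma$, and take
\begin{align*}
\UU_t=\mathscr B_t^{\bar p}\,r_{X_t}(\check M_t,V)\exp\Big(&\frac1\ep\int_{t_0}^t\big(V_{X_s}-\lambda(\check M_s,V)-C\sqrt\ep\big)\dd s\\
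&-C\sqrt\ep(N_t-N_{t_0})-C(\check N_t-\check N_{t_0})\log(2+|\bar\zeta|)\Big).
\end{align*}
This is a supermartingale, because $|M-\check M|\leqslant2\sqrt\ep$ and Lemma \ref{perron}(iii) controls the jumps of $\check M$. It remains one if only the factor $\mathscr B^{\bar p}$ is replaced by $\mathscr B^{\bar p+\xi}$, and this gives \eqref{dom}. The first term in \eqref{split} is bounded as before. In the second, replace $(\hat M,\zeta)$ by $(\check M,\bar\zeta)$. By Lemma \ref{repair}(i) and \eqref{DV}, the integrand changes by at most $C\sqrt\ep+2|V(\zeta_t)-V|$. Finally, Lemma \ref{perron}(iii) bounds the factor $r_{X_{t_1}}$ from below.
\end{proof}

Next we partition $[0,T)$ so that Lemma \ref{leaf} applies on each piece. Fix a step function $\zeta$. For a half-open dyadic subinterval $I$ of $[0,T)$, let $\zeta_I$ be a point of $\eta\mathbb Z^D$ nearest to $\zeta_{t_0}$. Let $k_I$ be the mass of the interior of $I$ under the measure $k(\dd t)=|\dd\zeta_t|/\eta$. Both $[\zeta-\zeta_I]_I$ and $\sup_I|\zeta-\zeta_I|$ are at most
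\[
o_I:=(\sqrt D+2k_I)\eta.
\]
Starting from $[0,T)$, bisect every interval until it satisfies a stopping rule. We use two rules:
\begin{itemize}
\item for the partition $\cP$, stop when $n_I\geqslant1$ and $o_I\sqrt{n_I}\leqslant c_1/a(\zeta_I)$, or when $n_I<1$ and $o_I\sqrt{n_I}\leqslant1$;
\item for the partition $\cP'$, stop when $o_I^2|I|\leqslant\ep^{3/2}$.
\end{itemize}
Both partitions are finite, since $o_I$ is bounded.

\begin{lemma}\label{count}
We have
\[
\#\cP\leqslant C\Big(\frac{[\zeta]}\eta+\frac{\eta^2}\ep\int_0^Ta(\zeta_t)^2\dd t\Big).
\]
If $\eta=\sqrt\ep$ and $[\zeta]\geqslant1$, then $\#\cP'\leqslant C[\zeta]^{2/3}/\sqrt\ep$.
\end{lemma}

\begin{proof}
It suffices to count the bisected intervals. In each generation the $k_I$ sum to at most $[\zeta]/\eta$. We start with $\cP$. A bisected interval with $n_I<1$ has $k_I\sqrt{n_I}\geqslant c$, because $\eta$ is small. Summing over generations, there are at most $C[\zeta]/\eta$ of these.

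Now let $I$ be bisected with $n_I\geqslant1$, and put $\gamma_t=1/(\eta a(\zeta_t))$. Since $1/a$ is Lipschitz, $\gamma$ oscillates by at most $Ck_I$ on $I$, and
\[
\sup_I\gamma\leqslant\frac1{\eta a(\zeta_I)}+C(1+k_I)\leqslant C_1(1+k_I)\sqrt{n_I}
\]
for some $C_1\geqslant1$. There are three cases.

(a) Suppose $\sup_I\gamma\leqslant2C_1\sqrt{n_I}$. The sum of $1/|I|$ over such intervals containing $t$ is at most $C/(\ep\gamma_t^2)$. Integrating in $t$ bounds their number by $C\ep^{-1}\eta^2\int a(\zeta_t)^2\dd t$.

(b) Suppose (a) fails and $\inf_I\gamma\leqslant\sqrt{n_I}$. Then $k_I/\sqrt{n_I}\geqslant c$. Summing over the generations with $n_I\geqslant1$ gives at most $C[\zeta]/\eta$ such intervals.

(c) In the remaining case $\sup_I\gamma\leqslant2C_1k_I\sqrt{n_I}$, so $1\leqslant2C_1\int_I(\sqrt{n_I}/\gamma_t)\,k(\dd t)$. For fixed $t$, the sum of $\sqrt{n_I}/\gamma_t$ over all $I\ni t$ with $\sqrt{n_I}<\gamma_t$ is bounded. So again there are at most $C[\zeta]/\eta$ such intervals.

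For $\cP'$, put $h_0=[\zeta]^{-2/3}\sqrt\ep/(4D)$. There are at most $2T/h_0$ dyadic intervals of length at least $h_0$. A bisected interval of length $h<h_0$ has $4k_I\sqrt h\geqslant\ep^{1/4}$, so there are at most $4[\zeta]\ep^{-3/4}\sqrt h$ of that length. Sum over the dyadic lengths $h<h_0$.
\end{proof}

\begin{proposition}\label{upper}
Assume \eqref{range}, and either {\rm(A.4)} or $\delta=\sqrt\ep$. Then
\[
\ee\exp\big(\ep^{-1}(L_T^{C\delta}(Z)\wedge R)\big)\leqslant\exp(C\ep/\delta^2).
\]
\end{proposition}

\begin{proof}
Summing over all partitions of $[0,T)$ into dyadic intervals $I_1<\dots<I_k$, and over all labels $\zeta^1,\dots,\zeta^k\in\eta\mathbb Z^D$, define
\[
\Xi=\sum A^{-k}\exp\Big(-\frac1\eta\sum_{j=1}^k|\zeta^j-\zeta^{j+1}|\Big)\Big(\prod_{j=1}^k\Lambda(I_j,\zeta^j)+\prod_{j=1}^k\Lambda'(I_j,\zeta^j)\Big),\qquad\zeta^{k+1}:=0.
\]
There are at most $4^k$ partitions with $k$ pieces. Each product has mean at most $C^k$, and the exponential weights sum over the labels to at most $C^k$. So $\ee\,\Xi\leqslant1$ for a large constant $A$.

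Put $S_\zeta=\int_0^T\ell(\hat M_t,\nabla H(\hat M_t,\zeta_t))\dd t$. We claim that on $G$, for all step functions $\zeta$,
\begin{equation}\label{key}
\cA(\zeta)\leqslant\Theta+C_2\delta[\zeta]+\tfrac12(S_\zeta-R)^+,\qquad\text{where }\Theta:=\ep\log\Xi+C_2\eta^2.
\end{equation}
Note that the labels $\zeta^j=\zeta_{I_j}$ satisfy $\sum_j|\zeta^j-\zeta^{j+1}|\leqslant[\zeta]+Ck\eta$.

Suppose first that (A.4) holds or $[\zeta]\leqslant1$. Apply Lemma \ref{leaf}(i) on the pieces of $\cP$, and then Lemmas \ref{count} and \ref{perron}(ii). Since $\ep N_T\leqslant C$ and $\ep/\eta=\delta$,
\[
\cA(\zeta)\leqslant\ep\log\Xi+\delta[\zeta]+C\ep\,\#\cP\leqslant\ep\log\Xi+C\delta[\zeta]+C\eta^2(1+S_\zeta).
\]
This gives \eqref{key} for small $\eta_0$.

Otherwise $\delta=\eta=\sqrt\ep$ and $K:=[\zeta]>1$, and we use $\cP'$. By \eqref{lam} and \eqref{DV}, at each time,
\[
\tfrac12\max_i|p_i|^2\leqslant K+\bar q+\lambda\leqslant2K+\bar q+\ell(\hat M,\nabla H).
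\]
Also, $\sum_{I\in\cP'}\int_I|\zeta-\zeta_I|^2\leqslant\ep^{3/2}\#\cP'\leqslant CK^{2/3}\ep$. By the Cauchy--Schwarz inequality,
\[
2\sum_{I\in\cP'}\int_I|V(\zeta_t)-V(\zeta_I)|\,\dd t\leqslant C\sqrt{K+S_\zeta}\;K^{1/3}\sqrt\ep\leqslant CK\sqrt\ep+\tfrac12(S_\zeta-R)^+.
\]
On $G$, the other errors in Lemma \ref{leaf}(ii) and the weights in $\Xi$ contribute to $\cA(\zeta)$ at most $\delta K+C\ep(\#\cP'+\ep^{-1/2})\log(2+K)\leqslant CK\sqrt\ep$. This proves \eqref{key}.

Fix an outcome in $G$ with $\Theta\leqslant R$. Lemma \ref{dual}, with $\beta=C_2\delta$ and $K=1/\delta$, gives a path $y$ such that
\[
S(\hat M,y)+\delta^{-1}\big(\max_j|Y_{t_j}-y_{t_j}|-C_2\delta\big)^+\leqslant\Theta+\tfrac12\big(S(\hat M,y)-R\big)^+.
\]
This forces first $S(\hat M,y)\leqslant R$, and then $S(\hat M,y)\leqslant\Theta$ and $\max_j|Y_{t_j}-y_{t_j}|\leqslant C\delta$. The set $\mathbb Y$ is equicontinuous, so a sufficiently fine grid gives $\|Y-y\|\leqslant C\delta$. By Lemma \ref{good}, $\|\hat M-\Phi(y)\|\leqslant C\delta$. Lemma \ref{repair}(ii) with $\gamma=1$ and \eqref{contr} now give $L_T^{C\delta}(Z)\leqslant\Theta$.

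Thus $L^{C\delta}_T(Z)\wedge R\leqslant\Theta$ on all of $G$. The expectation is therefore at most $\exp(C_2\ep/\delta^2)+e^{R/\ep}\pp(G^c)$, and the last term is at most one.
\end{proof}

\section{Lower bound}
Let $c_2>0$ be the infimum of $\mu_i(x,V(\zeta))$ over all $i$, $x$ and $|\zeta|\leqslant1$. Note that $c_2\leqslant1/d$ and $c_2\leqslant\mu^*_i(x)$. Call a driving path \emph{regular} if (A.4) holds, or if the first component $\mu$ of its velocity satisfies $\min_i\mu_i\geqslant c_2$ almost everywhere.

Let $\mu$ be a positive probability vector, with associated $\psi$, $f$ and $V$ as in Section 2. If $\min_i\mu_i\geqslant c_2$, then \eqref{flux} bounds $\psi_j-\psi_i$ from above on every edge, so $V$ is bounded. Hence Lemma \ref{perron}(ii) applies both in this case and under (A.4). It gives
\begin{equation}\label{reg1}
\psi_i=\tfrac12\log\mu_i+O(1),\qquad f_{ij}\geqslant c\mu_i\mu_j\quad\text{on }\GG.
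\end{equation}
Using \eqref{DV} at $V+c(\mu'-\mu)$ and the bound on $\nabla_V^2\lambda$, we also get, for all probability vectors $\mu'$,
\begin{equation}\label{reg2}
J(x,\mu')\geqslant J(x,\mu)+V\cdot(\mu'-\mu)+c|\mu'-\mu|^2.
\end{equation}

In the next two results $y$ is a driving path with first component $\nu$. We put $\varphi=\Phi(y)$, assume $S:=S(\varphi,y)\leqslant R$, and write $\mathsf e=\delta\sqrt S+\eta^2$.

\begin{lemma}\label{smooth}
There is a path $\tilde y$ with continuously differentiable velocity $(\mu,w)$, with all $\mu_i>0$, such that
\[
\|\tilde y-y\|\leqslant C\delta,\qquad\int_0^T\sum_i\frac{\dot\mu_i^2}{\mu_i}\,\dd t\leqslant\frac C{\delta^2},\qquad S(\varphi,\tilde y)\leqslant S+C\mathsf e.
\]
If $y$ is regular, then so is $\tilde y$, and for every $A>0$ there is $C_A$ such that
\[
S(\varphi,\tilde y)+A\ep\int_0^T|\dot\mu|\,\dd t\leqslant S+C_A\mathsf e.
\]
\end{lemma}

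\begin{proof}
Keeping $\varphi$, first replace $\dot y$ by $(1-\ep)\dot y+\ep(\one/d,0)$. This moves the path by $O(\ep)$ and increases its cost by at most $C\ep$. Divide $[0,T]$ into blocks $[t_{j-1},t_j]$, of lengths $h_j$, on each of which $\int(1+|\dot y|)$ lies in $[\delta,2\delta]$. By the Cauchy--Schwarz inequality, $\sum_j1/h_j\leqslant C/\delta^2$.

Replace $\dot y$ on each block by its average $v^j=(\mu^j,w^j)$. Put $\tau_j=\min(h_j,h_{j+1})/2$. On the window $[t_j-\tau_j,t_j+\tau_j]$, replace the velocity again by $v^j\cos^2\alpha+v^{j+1}\sin^2\alpha$, where $\alpha$ increases linearly from $0$ to $\pi/2$. This defines $\tilde y$. The two operations preserve the increments over blocks and over windows, respectively, so $\|\tilde y-y\|\leqslant C\delta$. On a window, $\dot\mu_i^2/\mu_i\leqslant4\dot\alpha^2$. Since $\sum_j1/\tau_j\leqslant C/\delta^2$, the second bound follows.

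The path $\varphi$ oscillates by at most $C\delta$ on each block and each window. Freezing or unfreezing it there changes the square root of the cost by at most $C\delta$, and hence the cost by at most $C\mathsf e$. With $\varphi$ frozen, neither operation increases the cost, by convexity. This proves the third bound.

All steps preserve regularity. In the regular case \eqref{reg2} shows that the last operation saves at least $c\sum_j\tau_j|\mu^{j+1}-\mu^j|^2$. The final claim follows from
\[
A\ep|\mu^{j+1}-\mu^j|\leqslant c\tau_j|\mu^{j+1}-\mu^j|^2+C_A\ep^2/\tau_j.\qedhere
\]
\end{proof}

\begin{proposition}\label{tube}
Assume \eqref{range}, and let $z=(\varphi,\nu)$. If $y$ is regular, then
\begin{equation}\label{fine}
-\ep\log\pp(\rho(Z,z)\leqslant C\delta)\leqslant S+C(\delta\sqrt S+\eta^2).
\end{equation}
For any $y$, if $\eta\log(2+\eta/\delta)\leqslant2\eta_0$, then
\begin{equation}\label{crude}
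-\ep\log\pp(\rho(Z,z)\leqslant C\delta)\leqslant S+C\eta\log(2+\eta/\delta).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the reference measure.} Let $x_t$ be the projection of $M_t$ onto the ball of radius $C_3\delta$ about $\varphi_t$. Let $\pp'$ be the law of the system with rates $q_{ij}(x_t)/\ep$. We shall bound $-\ep\log\pp'(\|Y-y\|\leqslant C_4\delta)$ by the right side of \eqref{fine} or \eqref{crude}, with $C_4$ independent of $C_3$.

This suffices. For small $\eta_0$ these right sides are at most $R+1$, so intersecting with the event $G$ of Lemma \ref{good} loses at most half of the probability. On the intersection, $\|M-\varphi\|<C_3\delta$ if $C_3$ is large. On that event $\pp'$ and $\pp$ agree.

\emph{Step 2: the initial state.} Put $t_0=\delta^2\leqslant\ep$ and $A_i=\{X_{t_0}=i,\ \sup_{t\leqslant t_0}|Y_t|\leqslant C\delta\}$. Consider the system in which $X$ has rates $\underline q/\ep$ on $\GG$ and is independent of $B$. There, $A_i$ has probability at least $c(t_0/\ep)^d$, by irreducibility and Doob's inequality. Up to time $t_0$, the density of $\pp'$ with respect to that system is at least $e^{-\bar q}$. Hence
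\begin{equation}\label{init}
-\ep\log\pp'(A_i)\leqslant C\ep+d\ep\log(\ep/\delta^2)\leqslant C\eta^2.
\end{equation}
Also $|y_t|\leqslant C\delta$ for $t\leqslant t_0$, because $y\in\mathbb Y$.

\emph{Step 3: the change of measure.} Let $\tilde y$ be given by Lemma \ref{smooth}, and let $\tilde f_t$ be the optimal flux at $\varphi_t$ of the first component of its velocity. To prove \eqref{fine}, take $v=\dot{\tilde y}$ and $f=\tilde f$. To prove \eqref{crude}, take
\[
v=(1-\delta)\dot{\tilde y}+\delta(\one/d,0),\qquad f=(1-\delta)\tilde f.
\]
In both cases write $v=(\mu,w)$ and $p_i=w_i/\mu_i$. Let $v^{(i)}\in\rr^D$ have first component $e_i$, $w_i$-component $p_i$, and all other components zero. Then $v=\sum_i\mu_iv^{(i)}$.

For $\kappa\in(0,1)$, let $g=(1-\kappa)g_0+\kappa g_1$, where $g_0$ and $g_1$ are the following probability densities on $\rr^D$. The first is proportional to $\phi(u/\delta)^2$, for a fixed smooth $\phi\not\equiv0$ supported in the unit ball. The second is proportional to $\exp(-\sqrt{1+|u/\delta|^2})$. Then $\nabla\log g$ and its derivatives are bounded. By convexity, $\int|\nabla g|^2/g\leqslant C/\delta^2$ uniformly in $\kappa$. Define
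\[
s_i(t,u)=-\ep\big(\dot\mu_i+\mu_i(v^{(i)}-v)\cdot\nabla\log g(u)\big).
\]
Then $\sum_is_i=0$, and Lemma \ref{smooth} gives
\begin{equation}\label{src}
\int s_i\,g\,\dd u=-\ep\dot\mu_i,\qquad\int_0^T\!\!\int\sum_i\frac{s_i^2}{\mu_i}\,g\,\dd u\,\dd t\leqslant C\eta^2.
\end{equation}
For each $i\neq j$, send the amount $s_i^+\mu_j+s_j^-\mu_i$ from $i$ to $j$ along a fixed shortest path in $\GG$. The resulting flux $f'(t,u)\geqslant0$ has $\mathrm{div}_if'=s_i$.

Enlarge the space by an independent variable $U_{t_0}$ with density $g$, and put
\[
U_t=U_{t_0}+Y_t-Y_{t_0}-\int_{t_0}^tv\,\dd s.
\]
Define $\tilde\pp$ to be $\sum_i\mu_i(t_0)\pp'(\,\cdot\,|A_i)$ up to time $t_0$. Afterwards, while $X_t=i$, give $\sqrt\ep B$ the drift $p_i+\frac\ep2\nabla_{w_i}\log g(U_t)$, and let $X$ jump to $j$ at rate $\hat q_{ij}/\ep$, where
\[
\hat q_{ij}=\big(f_{ij}(t)+f'_{ij}(t,U_t)\big)/\mu_i(t).
\]
These controls are bounded, so Girsanov's theorem applies.

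We claim that, under $\tilde\pp$, the pair $(X_t,U_t)$ has law $\mu_i(t)g(u)\dd u$ for all $t\in[t_0,T]$. Insert this density in the forward equation. The second-order term cancels the drift $\frac\ep2\nabla_{w_i}\log g$. What remains is
\[
\dot\mu_ig=-\mu_i(v^{(i)}-v)\cdot\nabla g-\ep^{-1}g\,\mathrm{div}_i(f+f'),
\]
which holds by the definition of $s_i$. For uniqueness, let $\Delta_t$ be the difference of two probability solutions with the same initial value. Test it against the solutions of the backward equations without jumps; these are smooth in $u$ with bounded derivatives when their terminal values are. Only the bounded jump terms remain, so $\|\Delta_t\|_{\rm TV}\leqslant C'\int_{t_0}^t\|\Delta_s\|_{\rm TV}\dd s$ for some finite $C'$. Thus $\Delta=0$, which proves the claim.

Choose a smooth $\chi:\rr^D\to[0,1]$ that is zero for $|u|\leqslant\delta$ and one for $|u|\geqslant2\delta$. On $\{|u|>\delta\}$ the drift of $U$ does not depend on $\kappa$, and this set has probability at most $\kappa$ at each time. It\^o's formula for $\chi(U)$, stopped when $|U|\geqslant2\delta$, gives $\tilde\pp(\sup_t|U_t|\geqslant2\delta)\leqslant C''\kappa$, with $C''$ independent of $\kappa$. Therefore
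\begin{equation}\label{one}
\tilde\pp(\|Y-y\|\leqslant C_4\delta)\to1\quad\text{as }\kappa\to0.
\end{equation}

\emph{Step 4: the entropy.} By Girsanov's theorem and \eqref{init},
\[
\ep\,\mathrm{Ent}(\tilde\pp\,|\,\pp')\leqslant C\eta^2+\tilde\ee\int_{t_0}^T\Big(\tfrac12\big|p_{X_t}+\tfrac\ep2\nabla_{w_{X_t}}\log g(U_t)\big|^2+\sum_{j:(X_t,j)\in\GG}\Psi\big(\hat q_{X_tj},q_{X_tj}(x_t)\big)\Big)\dd t.
\]
Let $\mathcal C$ be the last expectation with $\varphi_t$ in place of $x_t$. We have
\[
\Psi(\hat q,q')-\Psi(\hat q,q)=(\hat q-q)\log(q/q')+\Psi(q,q'),\qquad|\hat q-q|\leqslant\Psi(\hat q,q)+2\sqrt{q\Psi(\hat q,q)}.
\]
So the replacement causes an error of at most $C\delta(\mathcal C+\sqrt{\mathcal C})+C\delta^2$. By Step 3, and since $\int\nabla g=0$,
\[
\mathcal C\leqslant C\eta^2+\int_{t_0}^T\Big(\sum_i\frac{|w_i|^2}{2\mu_i}+\int\sum_{\GG}\Psi\big(f_{ij}+f'_{ij},\mu_iq_{ij}(\varphi_t)\big)g\,\dd u\Big)\dd t.
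\]

For \eqref{fine}, Taylor's formula and \eqref{flux} give
\[
\sum_\GG\Psi(f_{ij}+f'_{ij},\mu_iq_{ij})\leqslant J(\varphi_t,\mu)-\sum_i\psi_is_i+\sum_\GG(f'_{ij})^2/f_{ij}.
\]
By \eqref{reg1}, the last sum is at most $C\sum_is_i^2/\mu_i$. Indeed, under (A.4) we have $f'_{ij}=s_i^+\mu_j+s_j^-\mu_i$, and otherwise $f_{ij}\geqslant c$. By \eqref{src}, the middle term integrates to $\ep\int\psi\cdot\dot\mu\,\dd t$. This is at most $C\ep(1+\int|\dot\mu|)$ by \eqref{reg1}, because $\sum_i\dot\mu_i\log\mu_i$ is the derivative of the bounded function $\sum_i\mu_i\log\mu_i$. The last part of Lemma \ref{smooth} now gives $\mathcal C\leqslant S+C\mathsf e$. In particular $\sqrt{\mathcal C}\leqslant\sqrt S+C\eta$, so the replacement error is also at most $C\mathsf e$.

For \eqref{crude}, subadditivity of $\Psi$ gives
\[
\mathcal C\leqslant C\eta^2+S(\varphi,\tilde y)+\int_0^T\!\!\int\sum_\GG\Psi(f'_{ij},\delta q_{ij}/d)\,g\,\dd u\,\dd t.
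\]
We have $\Psi(f',\beta)\leqslant\beta+f'\log(1+\eta/\beta)+(f')^2/\eta$. By \eqref{src}, the last integral is therefore at most $C\eta\log(2+\eta/\delta)$. All other errors are at most $C\eta$.

These bounds are uniform in $\kappa$. Apply \eqref{ent}, and let $\kappa\to0$ using \eqref{one}.
\end{proof}

\begin{proposition}\label{lower}
Assume \eqref{range}, and either {\rm(A.4)} or $\delta=\sqrt\ep$. If $L_T(z)\leqslant R$, then
\[
-\ep\log\pp(\rho(Z,z)\leqslant C\delta)\leqslant L_T(z)+C\eta^2.
\]
\end{proposition}

\begin{proof}
Let $z=(\varphi,\nu)$, and let $y^0$ attain the minimum in \eqref{contr}. Let $C_5$ exceed twice the constants in \eqref{fine} and \eqref{crude}. Apply Lemma \ref{dual} with $x=\varphi$, $\beta=C_5\delta$, $K=1/\delta$ and a fine grid. Since $\cA(\zeta)\leqslant S(\varphi,y^0)=L_T(z)$, we obtain $\zeta$ and $y$ with
\[
S(\varphi,y)+C_5\delta[\zeta]\leqslant L_T(z),\qquad\|y-y^0\|\leqslant C\delta.
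\]
By Lemma \ref{good}, $\|\Phi(y)-\varphi\|\leqslant C\delta$.

If (A.4) holds or $[\zeta]\leqslant1$, then $y$ is regular. Lemma \ref{repair}(ii) gives a regular path $y'$ with $\|y'-y^0\|+\|\Phi(y')-\varphi\|\leqslant C\delta$, whose cost $S'=S(\Phi(y'),y')$ satisfies
\[
\sqrt{S'}\leqslant\big(\sqrt{S(\varphi,y)}-C_5\delta\big)^+.
\]
Then $S'+C_5\delta\sqrt{S'}\leqslant L_T(z)$, and \eqref{fine} applied to $y'$ proves the claim.

Otherwise $\delta=\eta$ and $S(\varphi,y)\leqslant L_T(z)-C_5\delta$. Use Lemma \ref{repair}(ii) with $\gamma=1$, and apply \eqref{crude} to the resulting path. The error there is at most $C_5\delta$, which proves the claim.
\end{proof}

\section{Optimality}
\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $A\geqslant1$ be large; the constants $C$ in this proof do not depend on it. Put $h=A\delta^2/\ep$, which is at most $T$ if $c$ is small. Consider $k=\lfloor T/h\rfloor$ consecutive blocks of length $h$.

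Suppose that $\rho(Z,z)\leqslant\delta$ for some $z=(\varphi,\nu)$ with $\sqrt{L_T(z)}\leqslant\ep/(A\delta)=\delta/h$. Lemma \ref{repair}(ii) with $\gamma=0$ gives
\[
\int_0^T|\dot\nu-\dot\nu^*|\,\dd t+\|\varphi-\varphi^*\|\leqslant C\delta/h.
\]
Hence $\int|M-\varphi^*|\dd t\leqslant C\delta$ on every block, and $\nu^\ep-\nu^*$ oscillates by at most $C\delta$ on at least half of the blocks.

Let $\chi_t:\mathbb S\to\rr^d$ be the centred solution of $(Q(\varphi^*_t)\chi_t)(i)=\mu^*(\varphi^*_t)-e_i$. It is bounded and Lipschitz in $t$. Let $\mathcal N$ be the compensated sum of the jumps of $\ep\chi_t(X_t)$. Then
\[
\dd\mathcal N_t=\ep\,\dd\big(\chi_t(X_t)\big)+\dd(\nu^\ep_t-\nu^*_t)+O(\ep+|M_t-\varphi^*_t|)\,\dd t.
\]
So $\mathcal N$ also oscillates by at most $C\delta$ on at least half of the blocks.

The jumps of $\mathcal N$ are at most $C\ep\leqslant C\delta$. The trace of its predictable bracket grows at rate at least $\ep/C$, because $|\mu^*-e_i|$ is bounded below. By optional stopping, the conditional probability that $\mathcal N$ oscillates by at most $C\delta$ on a given block, given the past, is at most $C\delta^2/(\ep h)=C/A$. The probability that such a $z$ exists is thus at most $2^k(C/A)^{k/2}$. This is at most $e^{-k}$ for large $A$, and $k\geqslant T\ep/(2A\delta^2)$.
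\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Label the states so that $(1,2)\notin\GG$ and, for a directed cycle, so that also $(2,1)\in\GG$. Among $k$ successive states of a walk in $\GG$, at least $\alpha k-2$ then lie outside $\{1,2\}$. Here $\alpha=1/3$ in general, and $\alpha=1-2/d$ for the cycle. The assumption on $\gamma$ says that $\gamma(1+\alpha)>1$.

Take $\nu_t=t(e_1+e_2)/2$, $\varphi=\Phi((\nu,0))$ and $z=(\varphi,\nu)$. By \eqref{J},
\[
L_T(z)\leqslant\tfrac12\int_0^T(q_1+q_2)(\varphi_t)\,\dd t,
\]
and we take $R\geqslant L_T(z)$. On the event $\{\rho(Z,z)\leqslant\delta\}$, integration by parts gives $\int_0^Tq_{X_t}(M_t)\dd t\geqslant L_T(z)-C\delta$. On this event $X$ visits both $1$ and $2$ in every interval of length $5\delta$, so it makes $k\geqslant c/\delta$ jumps. It spends time at most $d\delta$ outside $\{1,2\}$.

Fix the sequence of visited states, and suppose that $j$ of the first $k$ lie outside $\{1,2\}$. The admissible jump times then have volume at most
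\[
\frac{T^{k-j}(d\delta)^j}{(k-j)!\,j!}\leqslant\frac{C^k\delta^{\alpha k-2}}{k!}.
\]
By Girsanov's theorem relative to a chain independent of $B$, the conditional density of such a trajectory given $B$ is at most $(\bar q/\ep)^k\exp(-\ep^{-1}\int_0^T q_{X_t}(M_t)\dd t)$. Summing over the at most $d^k$ sequences and over $k$, we obtain
\[
\pp(\rho(Z,z)\leqslant\delta)\leqslant\delta^{-2}\exp\Big(-\frac{L_T(z)-C\delta}\ep\Big)\sum_{k\geqslant c/\delta}\Big(\frac{C\delta^{1+\alpha}}\ep\Big)^k.
\]
For $\delta\leqslant\ep^\gamma$ and small $\ep$, the ratio of this series is at most a fixed positive power of $\ep$. Since $\delta/\ep$ and $\log(1/\delta)$ are both at most $1/\delta$, the claim follows.
\end{proof}

\end{document}
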